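\documentclass[11pt,reqno]{amsart}
\allowdisplaybreaks
\usepackage[margin=20mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\sL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\w}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\bb}{\mathbf b}
\newcommand{\Var}{\operatorname{Var}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp homogenization rates for stable-like jumps]
{Sharp rates of stochastic homogenization for random conductance models with stable-like jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

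\begin{abstract}
A random walk on $\Z^d$ jumps from $x$ to $y$ at rate $w_{x,y}|x-y|^{-d-\alpha}$, where $\alpha\in(0,2)$ and the $w_{x,y}$ are i.i.d., bounded, of mean one and allowed to vanish. We determine the almost sure rate of $L^2$-convergence of its rescaled resolvent. For $d\ge2$ and mesh $1/k$ the rate is $k^{-\min\{1,2-\alpha\}}$, with no logarithmic factor. For $d=1$ there are three further regimes. We prove matching lower bounds for $\alpha\le1$, and identify the leading term of the error for $\alpha>1$. This improves the exponent of Chen, Chen, Kumagai and Wang for every $d$ and $\alpha$.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{s1}

Let $d\ge1$ and $\alpha\in(0,2)$. Put $J(z):=|z|^{-d-\alpha}$ for $z\ne0$ and $J(0):=0$. This paper concerns the random operator
$$
\sL^\w g(x)=\sum_{y\in\Z^d}(g(y)-g(x))\,w_{x,y}(\w)J(x-y).
$$
On large scales it behaves like a multiple of the fractional Laplacian; see \cite{CKK,CCKW1,CKW} for qualitative results. The first rate of convergence was found by Chen, Chen, Kumagai and Wang \cite[Theorem 1.1]{CCKW}. For $d>\alpha$, they bounded the $L^2$-distance between the resolvent on the lattice of mesh $1/k$ and its limit by a power of $\log k$ times
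\begin{equation}\label{e:old}
k^{-\max\{\alpha/2,\,(1-\alpha)\wedge(d/2)\}}\quad\hbox{if }\alpha\in(0,1),
\qquad k^{-(2-\alpha)/2}\quad\hbox{if }\alpha\in[1,2).
\end{equation}
They also gave heuristic reasons why the second exponent might be the true one \cite[Remark 1.2(2)]{CCKW}.

Later work treats time-dependent conductances \cite{CCKW2} and the critical index $\alpha=2$ \cite{BD,CGW}. To our knowledge, \eqref{e:old} has remained the best bound for the present model. More is known for periodic coefficients on $\R^d$. There the error is bounded by $\eps^\alpha$, $\eps\log^2\eps$ and $\eps^{2-\alpha}$ for $\alpha<1$, $\alpha=1$ and $\alpha>1$ respectively, and higher order expansions are available \cite{PSSZ1,PSSZ2,CCKW3}. Those results use the compactness of the periodic cell.

The purpose of this paper is to find the true rate in the random case, under the hypothesis of \cite{CCKW}. Our proof has two main ingredients. The first is a multi-scale bound on the random part of the generator (Proposition \ref{p:multi}), which makes a duality argument possible. The second is a weighted energy estimate with an exponent slightly above $2$ (Proposition \ref{p:cacc}), which lets us absorb atypical regions of the environment without logarithmic loss. No corrector is constructed.

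\medskip
\noindent{\bf Assumption (H1).} {\it Let $E$ be the set of unordered pairs of distinct points of $\Z^d$. The variables $w_e=w_{x,y}$, $e=\{x,y\}\in E$, are i.i.d., take values in a bounded interval $[0,C_1]$, and have mean $1$.}
\medskip

We take $\Omega=[0,C_1]^E$, with the shifts $w_{x,y}\circ\tau_z=w_{x+z,y+z}$. For an integer $k\ge2$, let $\mu^k$ be $k^{-d}$ times the counting measure on $k^{-1}\Z^d$, and set
$$
\sL^{k,\w}g(x):=\int_{k^{-1}\Z^d}(g(y)-g(x))\,w_{kx,ky}J(x-y)\,\mu^k(dy),\qquad
\bar\sL g(x):={\rm p.v.}\!\int_{\R^d}(g(y)-g(x))J(x-y)\,dy .
$$
Fix $\lambda>0$, and let $R^{k,\w}_\lambda:=(\lambda-\sL^{k,\w})^{-1}$ and $\bar R_\lambda:=(\lambda-\bar\sL)^{-1}$. A function on $k^{-1}\Z^d$ is extended to $\R^d$ by giving it, on the cell $z+(0,1/k]^d$, its value at $z$. Define
$$
\|\varphi\|_*:=\max_{|j|\le d+5}\,\sup_{x\in\R^d}(1+|x|)^{d+\alpha}|\partial^j\varphi(x)|,\qquad
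\mathscr S^\lambda:=\{(\lambda-\bar\sL)\varphi:\varphi\in C^{d+5}(\R^d),\ \|\varphi\|_*<\infty\}.
$$
This class contains the class $\mathscr S_0^\lambda:=(\lambda-\bar\sL)C_c^\infty(\R^d)$ used in \cite{CCKW}. It also contains all Schwartz functions, because the kernel of $\bar R_\lambda$ is integrable and is $O(|x|^{-d-\alpha})$ at infinity. Finally, let
\begin{equation}\label{e:rate}
r_k:=\begin{cases}
k^{-(2-\alpha)},&\alpha\in(1,2),\ d\ge1,\\
k^{-1},&\alpha\in(0,1],\ d\ge2,\\
k^{-1}\log^{1/2}k,&\alpha\in(1/2,1],\ d=1,\\
k^{-1}\log k,&\alpha=1/2,\ d=1,\\
k^{-1/2-\alpha},&\alpha\in(0,1/2),\ d=1.
\end{cases}
\end{equation}

\begin{theorem}\label{T1}
Assume {\bf(H1)}, and let $d\ge1$, $\alpha\in(0,2)$ and $\lambda>0$.
\begin{itemize}
\item[(i)] There are constants $C_0$ and $C(q)$, $q\in[1,\infty)$, such that for every $f\in\mathscr S^\lambda$,
\begin{gather*}
\limsup_{k\to\infty}r_k^{-1}\|R^{k,\w}_\lambda f-\bar R_\lambda f\|_{L^2(\R^d;dx)}\le C_0\|\bar R_\lambda f\|_*\quad\hbox{a.s.},\\
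\Ee\Big[\sup_{k\ge2}r_k^{-q}\|R^{k,\w}_\lambda f-\bar R_\lambda f\|^q_{L^2(\R^d;dx)}\Big]\le C(q)\|\bar R_\lambda f\|_*^q .
\end{gather*}
\item[(ii)] There are an a.s.\ finite random variable $k_0(\w)$, independent of $f$, and deterministic constants $C(f)$ such that
$$
\|R^{k,\w}_\lambda f-\bar R_\lambda f\|_{L^2(\R^d;dx)}\le C(f)\,r_k\quad\hbox{for all }f\in\mathscr S_0^\lambda\hbox{ and }k\ge k_0(\w).
$$
\end{itemize}
\end{theorem}

Two constants enter the statement on sharpness. The symbols of $-\bar\sL$ and of its lattice version are $c_0|p|^\alpha=\int(1-\cos p\cdot z)J(z)\,dz$ and $\psi(p):=\sum_{z\in\Z^d}(1-\cos p\cdot z)J(z)$. Put
$$
\kappa:=\lim_{p\to0}|p|^{-2}\big(\psi(p)-c_0|p|^\alpha\big);
$$
the limit exists by Lemma \ref{l:symbol}. For $\alpha>1$, let $\bb(x):=\sum_zzJ(z)(w_{x,x+z}-1)\in\R^d$ and
\begin{equation}\label{e:sigma}
\sigma:=\sup_{g\in L^2(\Pp)}\Big\{2\,\Ee[\bb_1(0)g]-\frac12\sum_zJ(z)\,\Ee\big[w_{0,z}(g\circ\tau_z-g)^2\big]\Big\}.
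\end{equation}

\begin{theorem}\label{T2}
Assume {\bf(H1)}. Let $f\in\mathscr S^\lambda\setminus\{0\}$ and $\bar u:=\bar R_\lambda f$.
\begin{itemize}
\item[(i)] If $\alpha\in(0,1]$ and $\Var(w_e)>0$, there is a constant $c(f)>0$ such that
$$
\liminf_{k\to\infty}r_k^{-1}\|R^{k,\w}_\lambda f-\bar u\|\ge c(f)\quad\hbox{a.s.},
$$
both for the norm of $L^2(\R^d;dx)$ and for that of $L^2(k^{-1}\Z^d;\mu^k)$.
\item[(ii)] If $\alpha\in(1,2)$, then $0\le\sigma<\infty$, with $\sigma>0$ if and only if $\Var(w_e)>0$. Almost surely,
$$
\lim_{k\to\infty}k^{2-\alpha}\big(R^{k,\w}_\lambda f-\bar u\big)=(\kappa-\sigma)\,\bar R_\lambda\Delta\bar u\quad\hbox{in }L^2(\R^d;dx).
$$
If $d\le6$, then $\kappa<0$, so the limit is not zero.
\end{itemize}
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(1)] The exponent in \eqref{e:rate} is strictly larger than that in \eqref{e:old} in every case, and the condition $d>\alpha$ is removed. For $\alpha\ge1$ the exponent doubles, so $k^{-(2-\alpha)/2}$ is not the true order. For $d\ge2$ and $\alpha=2/3$ it rises from $1/3$ to $1$.

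\item[(2)] For $\alpha>1$ the rate is exactly $k^{-(2-\alpha)}$ unless $\sigma=\kappa$. We do not exclude this coincidence when $d\ge7$. If it occurs, the error is $o(r_k)$ and we do not determine its order. In every dimension Theorem \ref{T1} is optimal under {\bf(H1)}: take $w\equiv1$ if $\kappa\ne0$, and any non-constant law if $\kappa=0$.

\item[(3)] For $d\ge2$ and $\alpha\le1$, the piecewise constant extension alone causes an error of order $k^{-1}$. The lower bound in $L^2(k^{-1}\Z^d;\mu^k)$ shows that the environment causes one of the same order.

\item[(4)] Several ideas are borrowed. The two-step paths in Proposition \ref{p:poin} come from \cite[Section 2]{CCKW}, and the scale-by-scale approach is in the spirit of the multi-scale Poincar\'e inequalities of \cite{AKM,CCKW}. Proposition \ref{p:dual} is a form of the Aubin--Nitsche duality argument. For $\alpha=2$ and elliptic conductances, Bou-Rabee and Dario \cite{BD} use a corrector-free energy estimate analogous to Proposition \ref{p:energy}, and they remark that duality should improve their rate. Testing the equation with a power of the solution to close a moment bound, and estimating fluctuations by changing one conductance at a time, are ideas we take from Gloria and Otto \cite{GO}. Formula \eqref{e:sigma} is an $H^{-1}$-norm in the sense of Kipnis and Varadhan \cite{KV}.
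\end{itemize}
\end{remark}

Section \ref{s2} contains the Poincar\'e inequality and the multi-scale bound. The energy and duality estimates are in Section \ref{s3}. In Section \ref{s4} we compare the scaled operators with $\bar\sL$ on smooth functions. Both theorems are proved in Section \ref{s5}.

\medskip
\noindent{\bf Notation.} Constants $c,C>0$ may depend on $d,\alpha,\lambda$, the law of $w_e$, and the exponents $q,t,\eps$ in use. In lower bounds they may also depend on $f$. They never depend on $k$ or $\w$.

We work on $\Z^d$, and write $\varphi_k(x):=\varphi(x/k)$ for a function $\varphi$ on $\R^d$. The usual $\ell^q$-norm is $|g|_q$, while
$$
\|g\|_q:=k^{-d/q}|g|_q,\qquad\langle g,h\rangle:=k^{-d}\sum_xg(x)h(x),\qquad
\|\nabla g\|_2:=\max_{|z|=1}\|g(\cdot+z)-g\|_2 .
$$
Let $B_r(x):=\{y\in\Z^d:|y-x|_\infty\le r\}$, $B_r:=B_r(0)$ and $\T^d:=[-\pi,\pi]^d$. The letter $L$ always ranges over $\{1,2,4,\dots\}$. Orient each $e=\{x,y\}$ arbitrarily, and put $\delta_e:=\mathbf 1_x-\mathbf 1_y$, $\nabla_eg:=g(x)-g(y)$, $|e|:=|x-y|$, $J_e:=J(x-y)$ and $\xi_e:=w_e-1$. With $(\delta_e\otimes\delta_e)g=(\nabla_eg)\delta_e$, define
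$$
H:=-\sL^\w=\sum_eJ_ew_e\,\delta_e\otimes\delta_e,\qquad\bar H:=\Ee H,\qquad V:=H-\bar H=\sum_eJ_e\xi_e\,\delta_e\otimes\delta_e .
$$
These operators are bounded on every $\ell^q$, uniformly in $\w$. For $\nu>0$ let $G_\nu:=(\nu+H)^{-1}$ and $\bar G_\nu:=(\nu+\bar H)^{-1}$. The matrix $\nu G_\nu$ is symmetric and stochastic, hence a contraction on every $\ell^q$. We set
$$
m:=\lambda k^{-\alpha},\qquad\beta:=(\alpha-1)_+/\alpha\in[0,1/2),\qquad\varrho(x):=1+|x|/k .
$$

Let $Z_k\ge0$ be random and $a_k>0$ deterministic.
\begin{itemize}
\item $Z_k=\cO(a_k)$ means that $\limsup_kZ_k/a_k\le C$ a.s.\ and $\|\sup_kZ_k/a_k\|_{L^q(\Pp)}\le C(q)$ for all $q<\infty$.
\item $Z_k\prec a_k$ means that $\|Z_k\|_{L^q(\Pp)}\le C(q,\eps)k^\eps a_k$ for all $q<\infty$ and $\eps>0$, uniformly in any further parameters.
\end{itemize}
Both relations are stable under sums, products and positive powers. If $Z_k\prec k^{-\eps_0}a_k$ for some $\eps_0>0$, then $\sum_k\Ee(Z_k/a_k)^q<\infty$ for large $q$. In that case $Z_k=\cO(a_k)$ and $Z_k/a_k\to0$ a.s.

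\section{Preliminaries}\label{s2}

We begin with the concentration inequalities that will be used.

\begin{lemma}\label{l:conc}
Assume {\bf(H1)}. Let $q<\infty$ and $s>0$.
\begin{itemize}
\item[(a)] For real numbers $a_e$, we have $\|\sum_ea_e\xi_e\|_{L^q(\Pp)}\le C(q)(\sum_ea_e^2)^{1/2}$.
\item[(b)] If $Z:\Omega\to\R$ is continuous, convex and $\ell$-Lipschitz for the Euclidean distance, then $\Pp(|Z-\Ee Z|>s)\le Ce^{-cs^2/\ell^2}$.
\item[(c)] Let $Y$ be a continuous map from $\Omega$ to a Hilbert space. Suppose that $\sum_e\sup_{\w'}\|Y(\w)-Y(\w')\|^2\le\ell^2$ for every $\w$, where $\w'$ ranges over the environments equal to $\w$ off $e$. Then $\|Y-\Ee Y\|$ has $L^q(\Pp)$-norm at most $C(q)\ell$.
\item[(d)] For finitely many deterministic symmetric $N\times N$ matrices $A_e$ with $\|\sum_eA_e^2\|\le\ell^2$, we have $\Pp(\|\sum_e\xi_eA_e\|>s)\le2Ne^{-cs^2/\ell^2}$.
\end{itemize}
\end{lemma}

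\begin{proof}
Part (a) follows from Hoeffding's inequality, (b) is Talagrand's inequality (\cite{Ta}, \cite[Chapter 7]{BLM}), and (d) is the matrix Hoeffding inequality \cite[Theorem 1.3]{Tr}. For (c), put $Z=\|Y-\Ee Y\|$. The Efron--Stein inequality, applied to each coordinate of $Y$, gives $\Ee Z^2\le\ell^2$. Moreover $\Pp(Z>\Ee Z+s)\le e^{-s^2/(2\ell^2)}$ by \cite[Theorem 6.7]{BLM}. The cited results concern finitely many variables. They extend to continuous functions on the compact space $\Omega$ by freezing all but finitely many coordinates and taking a uniform limit.
\end{proof}

For $t\in[2,3]$ and $h:\Z^d\to\R$, define
\begin{gather*}
O_Lh(x):=\Big(|B_{3L}|^{-2}\sum_{y,y'\in B_{3L}(x)}(h(y)-h(y'))^2\Big)^{1/2},\\
\Gamma_th(x):=\sum_yJ(x-y)w_{x,y}|h(x)-h(y)|^t,\qquad\eta_L(z):=L^{-d}(1+|z|/L)^{-d-2}.
\end{gather*}
Summing $O_Lh(x)^2$ over $x$ gives
\begin{equation}\label{e:osc}
\|O_Lh\|_2\le\max_{|z|_\infty\le6L}\|h(\cdot+z)-h\|_2\le CL\|\nabla h\|_2 .
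\end{equation}
Call a non-negative random field $\Theta$ \emph{admissible} if $\Theta(x)=\Theta(0)\circ\tau_x$ and $\Theta(0)$ has finite moments of all orders. Products of admissible fields are admissible.

\begin{proposition}[Local Poincar\'e inequality]\label{p:poin}
There is an admissible field $\Theta_1$ such that a.s., for all $x$, $L$, $t\in[2,3]$ and $h$,
$$
O_Lh(x)\le\Theta_1(x)\,L^{\alpha/t}\,(\eta_L*\Gamma_th)(x)^{1/t}.
$$
\end{proposition}

\begin{proof}
Let $p_0:=\Pp(w_e\ge1/2)>0$. Say that a box $B=B_r(x)$, $r\ge1$, is good if, for any two distinct $y,y'\in B$, at least $p_0^2|B|/4$ points $z\in B\setminus\{y,y'\}$ satisfy $w_{y,z}\wedge w_{y',z}\ge1/2$. By Hoeffding's inequality, $B$ fails to be good with probability at most $|B|^2e^{-c|B|}$. Let $\rho(x)\ge1$ be the least integer such that $B_r(x)$ is good for all integers $r\ge\rho(x)$. Then $\rho$ is admissible.

Take $r=3L\rho(x)$ and $B=B_r(x)$. Averaging over the points $z$ just described, we get for $y,y'\in B$
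$$
|h(y)-h(y')|^t\le\frac C{|B|}\sum_{z\in B}\big(w_{y,z}|h(y)-h(z)|^t+w_{y',z}|h(y')-h(z)|^t\big).
$$
Sum over $y,y'\in B$, and use $J(y-z)\ge cr^{-d-\alpha}$ for $y\ne z$. With Jensen's inequality this gives
$$
O_Lh(x)^t\le CL^{-2d}\sum_{y,y'\in B}|h(y)-h(y')|^t\le CL^{-2d}r^{d+\alpha}\sum_{y\in B}\Gamma_th(y).
$$
Since $\eta_L(x-y)\ge cL^{-d}\rho(x)^{-d-2}$ for $y\in B$, the claim holds with $\Theta_1=C\rho^{d+2}$.
\end{proof}

The next estimate captures the cancellation among the long edges. It holds for all $g$ and $h$ at once, so these functions may depend on the environment.

\begin{proposition}[Multi-scale bound]\label{p:multi}
There is an admissible field $\Theta$ such that a.s., for all $k$, $t\in[2,3]$ and $g,h\in\ell^2$,
$$
|\langle g,Vh\rangle|\le\sum_LL^{-\alpha-d/2+\alpha/t}\log(2L)\,\big\langle\Theta\,O_Lg,\ (\eta_L*\Gamma_th)^{1/t}\big\rangle .
$$
\end{proposition}

\begin{proof}
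Let $E_L$ be the set of pairs $\{y,y'\}$ with $L\le|y-y'|_\infty<2L$. Let $n_{L,x}(e)\in\{0,1,2\}$ be the number of endpoints of $e$ in $B_L(x)$. Since $\sum_xn_{L,x}(e)=2|B_L|$, we have
$$
V=\sum_L\frac1{2|B_L|}\sum_xV_{L,x},\qquad V_{L,x}:=\sum_{e\in E_L}n_{L,x}(e)J_e\xi_e\,\delta_e\otimes\delta_e .
$$
The symmetric matrix $V_{L,x}$ is supported on $B_{3L}(x)$ and annihilates constants. Subtracting from $g$ and $h$ their averages over this box, we obtain
\begin{equation}\label{e:local}
|\langle g,Vh\rangle|\le C\sum_Lk^{-d}\sum_x\|V_{L,x}\|\,O_Lg(x)\,O_Lh(x).
\end{equation}

Now $(\delta_e\otimes\delta_e)^2=2\,\delta_e\otimes\delta_e$, and the sum of $\delta_e\otimes\delta_e$ over all pairs in a set of $N$ points has norm $N$. So Lemma \ref{l:conc}(d) applies to $V_{L,x}$ with $\ell^2=CL^{-2d-2\alpha}L^d$, and yields
$$
\Pp\big(\|V_{L,x}\|>sL^{-\alpha-d/2}\big)\le CL^de^{-cs^2}.
$$
By a union bound over $L$, the field $\Theta_2(x):=\sup_LL^{\alpha+d/2}\|V_{L,x}\|/\log(2L)$ is admissible. Inserting this and Proposition \ref{p:poin} into \eqref{e:local} proves the claim with $\Theta=C\Theta_1\Theta_2$.
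\end{proof}

\section{Energy and duality estimates}\label{s3}

For $t\in[2,3]$ put
$$
\gamma_t:=\tfrac12(d+1)(t-2),\qquad D_t(h):=\langle\varrho^{\gamma_t},\Gamma_th\rangle^{1/t}.
$$
In particular $D_2(h)^2=2\langle h,Hh\rangle$. Observe that $D_t(h)$ is the $L^t$-norm of $\varrho(x)^{(d+1)/2}(h(x)-h(y))$ for the measure $k^{-d}J(x-y)w_{x,y}\varrho(x)^{-d-1}$ on pairs $(x,y)$. Neither the function nor the measure depends on $t$. Hence $D_t$ satisfies the triangle inequality, and
\begin{equation}\label{e:interp}
D_t(h)\le D_2(h)^{1-\theta}D_{t_0}(h)^\theta\qquad\hbox{if }2<t<t_0\hbox{ and }\frac1t=\frac{1-\theta}2+\frac\theta{t_0}.
\end{equation}

\begin{proposition}\label{p:energy}
Let $\alpha\in(1,2)$. For every deterministic $g\in\ell^2$, $\nu>0$ and $q<\infty$, the quantity
$$
\langle Vg,G_\nu Vg\rangle=\nu\|G_\nu Vg\|_2^2+\tfrac12D_2(G_\nu Vg)^2
$$
has $L^q(\Pp)$-norm at most $C(q)\|\nabla g\|_2^2$.
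\end{proposition}

\begin{proof}
Let $h=G_\nu Vg$. Proposition \ref{p:multi} with $t=2$, the Cauchy--Schwarz inequality and $|\eta_L|_1\le C$ give
$$
\langle Vg,h\rangle\le CS\,D_2(h),\qquad S:=\sum_LL^{-(\alpha+d)/2}\log(2L)\,\|\Theta\,O_Lg\|_2 .
$$
As $D_2(h)^2\le2\langle Vg,h\rangle$, it follows that $\langle Vg,h\rangle\le CS^2$. By Minkowski's inequality and \eqref{e:osc}, $\|\Theta\,O_Lg\|_2$ has $L^{2q}(\Pp)$-norm at most $C(q)L\|\nabla g\|_2$. The resulting series converges because $\alpha+d>2$.
\end{proof}

The remaining two estimates hold for all $\alpha\in(0,2)$.

\begin{proposition}[Weighted energy estimate]\label{p:cacc}
There is $t_0\in(2,5/2]$ with $\gamma_{t_0}\le\alpha/2$ and the following property. Put $W:=\varrho^{\gamma_{t_0}}$ and $s_0:=2/(3-t_0)\in(2,4]$. Then for all $\w$, $k$, $\nu\ge m$ and $g\in\ell^2$,
$$
D_{t_0}(G_\nu g)^{t_0}\le C\,\|Wg\|_{s_0}\,\|G_\nu g\|_2^{t_0-1}.
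$$
\end{proposition}

\begin{proof}
Let $t\in(2,5/2]$ be such that $\gamma:=\gamma_t\le\alpha/2$. Put $h=G_\nu g$, $\Phi(a)=|a|^{t-2}a$ and $\phi=\varrho^\gamma\wedge N$, where $N\ge1$. For real $a,b$,
$$
(a-b)(\Phi(a)-\Phi(b))\ge\tfrac12(a-b)^2(|a|+|b|)^{t-2},\qquad|\Phi(a)+\Phi(b)|\le(|a|+|b|)^{t-1}.
$$
Apply this with $a=h(x)$, $b=h(y)$ and $e=\{x,y\}$. By the discrete product rule and Young's inequality,
\begin{equation}\label{e:edge}
\nabla_eh\,\nabla_e\big(\phi\,\Phi(h)\big)\ge c\,(\phi(x)+\phi(y))|\nabla_eh|^t
-C\,\frac{(\nabla_e\phi)^2}{\phi(x)+\phi(y)}\big(|h(x)|^t+|h(y)|^t\big),
\end{equation}
with absolute constants. Next, $|\log\phi(x+z)-\log\phi(x)|\le\gamma\log\varrho(z)$. Together with $|a-b|\le(a\vee b)|\log a-\log b|$ for $a,b>0$, this gives
\begin{equation}\label{e:weight}
\sum_zJ(z)\frac{(\phi(x+z)-\phi(x))^2}{\phi(x+z)+\phi(x)}
\le\gamma^2\phi(x)\sum_zJ(z)\varrho(z)^{\alpha/2}\log^2\varrho(z)\le C\gamma^2k^{-\alpha}\phi(x).
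\end{equation}
Test the equation $(\nu+H)h=g$ with $\phi\,\Phi(h)\in\ell^2$. From \eqref{e:edge}, \eqref{e:weight} and $w\le C_1$ we get
$$
(\nu-C'\gamma^2k^{-\alpha})\langle\phi,|h|^t\rangle+c\,\langle\phi,\Gamma_th\rangle\le\langle\phi|g|,|h|^{t-1}\rangle,
$$
where $C'$ does not depend on $t$ or $N$. Fix $t=t_0$ so close to $2$ that $C'\gamma^2\le\lambda$. The first term is then non-negative. Let $N\to\infty$, and apply H\"older's inequality with exponents $s_0$ and $2/(t_0-1)$.
\end{proof}

From now on $t_0$, $s_0$ and $W$ are fixed as above.

\begin{proposition}[Duality estimate]\label{p:dual}
For each $t\in(2,t_0]$ there are random variables $X_{k,t}=\cO(1)$ such that a.s., for all $k$, $\nu\ge m$ and $h\in\ell^2$,
$$
\|\bar G_\nu Vh\|_2\le X_{k,t}\,\nu^{-\beta}D_t(h).
$$
\end{proposition}

\begin{proof}
It suffices to bound $\langle g,Vh\rangle$ for $g=\bar G_\nu g_0$ with $\|g_0\|_2=1$. We have $\psi(p)\asymp|p|^\alpha$ on $\T^d$. So \eqref{e:osc} and Plancherel's identity give
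\begin{equation}\label{e:oscg}
\|O_Lg\|_2\le C\sup_p\frac{1\wedge(L|p|)}{\nu+|p|^\alpha}\le C\nu^{-\beta}(L\wedge k)^{\alpha\wedge1}.
\end{equation}
For the last step, note that the supremum is at most $\nu^{-1}\le C\nu^{-\beta}k^{\alpha\wedge1}$. It is also at most $L^\alpha$ if $\alpha\le1$. If $\alpha>1$, it is at most $L\nu^{-\beta}$, since $|p|\nu^\beta\le\nu+|p|^\alpha$.

Write $\gamma=\gamma_t\le\alpha/2<1$. From $\varrho(y+z)\le\varrho(y)(1+L/k)(1+|z|/L)$ we obtain
$$
\langle\varrho^\gamma,\eta_L*\Gamma_th\rangle\le C(1+L/k)^\gamma D_t(h)^t .
$$
Let $t^*=2t/(t-2)$, so that $1/2+1/t^*+1/t=1$ and $\gamma t^*/t=d+1$. H\"older's inequality yields
$$
\big\langle\Theta\,O_Lg,(\eta_L*\Gamma_th)^{1/t}\big\rangle
\le C\|O_Lg\|_2\,\big\langle\Theta^{t^*},\varrho^{-d-1}\big\rangle^{1/t^*}(1+L/k)^{\gamma/t}D_t(h).
$$
Since $\gamma/t\le\alpha\wedge1$, we have $(L\wedge k)^{\alpha\wedge1}(1+L/k)^{\gamma/t}\le CL^{\alpha\wedge1}$. Proposition \ref{p:multi} and \eqref{e:oscg} now give
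$$
|\langle g,Vh\rangle|\le C\nu^{-\beta}\big\langle\Theta^{t^*},\varrho^{-d-1}\big\rangle^{1/t^*}D_t(h)\sum_LL^{(\alpha\wedge1)-\alpha-d/2+\alpha/t}\log(2L).
$$
The exponent of $L$ is negative. Indeed, it equals $\alpha/t-d/2<(\alpha-1)/2$ if $\alpha\le1$, and it is less than $(1-\alpha)/2$ if $\alpha>1$.

Finally, a decomposition into dyadic annuli shows that
$$
\big\langle\Theta^{t^*},\varrho^{-d-1}\big\rangle\le C\sup_{r\ge k}\frac1{|B_r|}\sum_{x\in B_r}\Theta(x)^{t^*}.
$$
The shifts are ergodic and $\Theta$ is admissible. By Wiener's ergodic theorem and maximal inequality \cite[Chapter 6]{Kr}, the right side is $\cO(1)$.
\end{proof}

\section{Convergence of the scaled operators}\label{s4}

Throughout this section $\|\bar u\|_*\le1$, and
$$
U:=\bar u_k,\qquad\mathsf d_k:=-\bar HU-k^{-\alpha}(\bar\sL\bar u)_k,\qquad F:=VU .
$$
Thus $\mathsf d_k$ is the discretization error of the generator, and $F$ is its random error.

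Let $P$ be a Fourier multiplier on $\R^d$ with $|P(\zeta)|\le A(1+|\zeta|)^4$. Then
\begin{equation}\label{e:sample}
\|(P(D)\bar u)_k\|_2\le CA .
\end{equation}
Indeed, the Fourier transform $a$ of $P(D)\bar u$ satisfies $|a(\zeta)|\le CA(1+|\zeta|)^{-d-1}$. By Plancherel's identity on $\Z^d$, the square of the left side of \eqref{e:sample} is
$$
(2\pi)^{-d}\int_{k\T^d}\Big|\sum_{n\in\Z^d}a(\zeta+2\pi kn)\Big|^2d\zeta\le CA^2 .
$$
A convolution operator on $\Z^d$ with symbol $S(p)$ acts on $U$ as the multiplier $S(\zeta/k)$. For example,
\begin{equation}\label{e:incr}
\|U(\cdot+z)-U\|_2\le C\big(1\wedge(|z|/k)\big).
\end{equation}

\begin{lemma}\label{l:symbol}
The limit $\kappa$ exists, and $|\psi(p)-c_0|p|^\alpha-\kappa|p|^2|\le C|p|^4$ for $p\in\R^d$. Consequently,
\begin{equation}\label{e:dk}
\|\mathsf d_k-\kappa k^{-2}(\Delta\bar u)_k\|_2\le Ck^{-4},\qquad\|\mathsf d_k\|_2\le Ck^{-2}.
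\end{equation}
If $\alpha>1$ and $d\le6$, then $\kappa<0$.
\end{lemma}

\begin{proof}
We use the classical theta function representation. With $a=(d+\alpha)/2$,
$$
\psi(p)-c_0|p|^\alpha=\frac{\pi^a}{\Gamma(a)}\int_0^\infty s^{a-1}\Lambda(s,p)\,ds,\qquad
\Lambda(s,p):=\Big(\sum_{z\in\Z^d}-\int_{\R^d}dz\Big)(1-\cos p\cdot z)e^{-\pi s|z|^2}.
$$
Let $|p|\le1$. For $s\ge1$, the function $\Lambda$ and each of its $p$-derivatives are $O(s^{-d/2-1})$. For $s\le1$ they are $O(e^{-c/s})$, because Poisson summation gives
$$
\Lambda(s,p)=s^{-d/2}\sum_{n\ne0}\big(e^{-\pi|n|^2/s}-e^{-\pi|n+p/(2\pi)|^2/s}\big).
$$
As $\alpha<2$, the function $\psi(p)-c_0|p|^\alpha$ is therefore smooth on $\{|p|\le1\}$. It vanishes at $0$ and is invariant under permutations and reflections of the coordinates. Taylor's formula proves the first claim for $|p|\le1$, and the claim is trivial for $|p|>1$. Now \eqref{e:dk} follows from \eqref{e:sample}.

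Let $\alpha>1$, $\vartheta(s):=\sum_{n\in\Z}e^{-\pi sn^2}$ and $Q(s):=\vartheta(s)^d-1-s^{-d/2}$. The coefficient of $|p|^2$ in $\Lambda(s,p)$ is $-Q'(s)/(2\pi d)$. Since $1<a<1+d/2$, integration by parts gives
$$
\kappa=\frac{\pi^{a-1}}{2d\,\Gamma(a-1)}\int_0^\infty s^{a-2}Q(s)\,ds .
$$
For $s\ge1$ we have $\vartheta(s)\le1+0.09\,e^{-\pi(s-1)}$. If $d\le6$, convexity and $1.09^6<2$ imply
$$
\vartheta(s)^d-1<e^{-\pi(s-1)}\le s^{-\pi}\le s^{-d/2}.
$$
So $Q<0$ on $[1,\infty)$. Jacobi's identity gives $Q(1/s)=s^{d/2}Q(s)$, so $Q<0$ everywhere.
\end{proof}

We turn to $F=\sum_eJ_e\xi_e(\nabla_eU)\delta_e$, which is linear in $\xi$. Put
$$
\Upsilon_\nu(z):=|\bar G_\nu\delta_{\{0,z\}}|_2^2=\frac1{(2\pi)^d}\int_{\T^d}\frac{2(1-\cos p\cdot z)}{(\nu+\psi(p))^2}\,dp .
$$
If $\alpha>1$, the inequality $1-\cos p\cdot z\le C|p|^\alpha|z|^\alpha$ gives
\begin{equation}\label{e:ups}
\Upsilon_\nu(z)\le C|z|^\alpha\int_\R\frac{dp_1}{\nu+|p_1|^\alpha}=C|z|^\alpha\nu^{-\beta}.
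\end{equation}

\begin{proposition}\label{p:linear}
\begin{itemize}
\item[(i)] For all $\alpha\in(0,2)$, we have $\|WF\|_{s_0}=\cO(r_k)$.
\item[(ii)] If $\alpha>1$, then $\|\bar G_\nu F\|_2\prec k^{-1}\nu^{-\beta/2}$, uniformly in $\nu>0$.
\item[(iii)] If $\alpha\le1$, then $\|\bar G_mF\|_2=\cO(r_k)$.
\item[(iv)] Let $\alpha\le1$, $\Var(w_e)>0$ and $\bar u\ne0$. Put $\nu_k=1$ if $d\ge2$, and $\nu_k=k^{-\alpha/2}$ if $d=1$. Then $\liminf_kr_k^{-1}\|\bar G_{\nu_k}F\|_2\ge c$ a.s.
\end{itemize}
\end{proposition}

\begin{proof}
We use the following observation. Let $Z_k\ge0$ be continuous, convex and $\ell_k$-Lipschitz on $\Omega$. Then
\begin{equation}\label{e:princ}
\Ee Z_k\le Cr_k\ \hbox{ and }\ \ell_k^2\le Cr_k^2/\log k\qquad\hbox{imply}\qquad Z_k=\cO(r_k).
\end{equation}
Indeed, Lemma \ref{l:conc}(b) gives $\Pp(Z_k>(C+s)r_k)\le Ck^{-cs^2}$, and we sum over $k$ with $s$ large. The norms in the statement are convex in $\w$, and they are continuous by dominated convergence.

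(i) Let $\varsigma(x)^2:=\sum_zJ(z)^2(U(x+z)-U(x))^2$. If $|z|\le k\varrho(x)/2$, then
$$
|U(x+z)-U(x)|\le C\big(1\wedge(|z|/k)\big)\varrho(x)^{-d-\alpha}.
$$
For the other $z$ we use $J(z)\le C(k\varrho(x))^{-d-\alpha}$, $|U|\le\varrho^{-d-\alpha}$ and $|U|_2^2\le Ck^d$. Altogether,
$$
\varsigma(x)^2\le C\varrho(x)^{-2d-2\alpha}\Big(\sum_zJ(z)^2\big(1\wedge(|z|/k)\big)^2+k^{-d-2\alpha}\Big)\le Cr_k^2\,\varrho(x)^{-2d-2\alpha}.
$$
Since $W\le\varrho^{\alpha/2}$, Lemma \ref{l:conc}(a) gives $\Ee\|WF\|_{s_0}^{s_0}\le Cr_k^{s_0}$. Also $F(x)^2\le\varsigma(x)^2\sum_y\xi_{x,y}^2$ for any array $\xi$. Hence
$$
\|WF\|_{s_0}\le k^{-d/s_0}|WF|_2\le Ck^{-d/s_0}r_k\Big(\sum_e\xi_e^2\Big)^{1/2}.
$$
By linearity the Lipschitz constant is at most $Ck^{-d/s_0}r_k$, and \eqref{e:princ} applies.

(ii) By independence,
\begin{equation}\label{e:var}
\Ee\|\bar G_\nu F\|_2^2=\tfrac12\Var(w_e)\,\Sigma_\nu,\qquad\Sigma_\nu:=\sum_zJ(z)^2\,\|U(\cdot+z)-U\|_2^2\,\Upsilon_\nu(z).
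\end{equation}
Lemma \ref{l:conc}(a) at each site and Minkowski's inequality bound the $L^q(\Pp)$-norm of $\|\bar G_\nu F\|_2^2$ by $C(q)\Sigma_\nu$. By \eqref{e:incr} and \eqref{e:ups},
$$
\Sigma_\nu\le Ck^{-2}\nu^{-\beta}\sum_{z\ne0}|z|^{2-2d-\alpha}.
$$
The series converges since $d+\alpha>2$.

(iii) Here $\Upsilon_\nu(z)\le C\int_{\T^d}(1\wedge|p||z|)^2|p|^{-2\alpha}\,dp$. If $d\ge2$, this is at most $C\log(2|z|)$, and so $\Sigma_\nu\le Ck^{-2}$. If $d=1$, it is at most $C\Upsilon(z)$, where
$$
\Upsilon(z):=1,\quad\log(2|z|),\quad|z|^{2\alpha-1}\qquad\hbox{for}\qquad\alpha<\tfrac12,\quad\alpha=\tfrac12,\quad\alpha>\tfrac12,
$$
respectively. In each of the three cases,
$$
\Sigma_\nu\le C\sum_{z\ne0}|z|^{-2-2\alpha}\big(1\wedge(|z|/k)\big)^2\Upsilon(z)\le Cr_k^2 .
$$
To bound the Lipschitz constant $\ell$ of $\|\bar G_\nu F\|_2$, let $|g|_2=1$. Then
$$
\sum_xg(x)\bar G_\nu F(x)=\sum_e\xi_eJ_e\,\nabla_eU\,\nabla_e\bar G_\nu g,\qquad\sum_eJ_e(\nabla_e\bar G_\nu g)^2\le\nu^{-1}.
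$$
Therefore
\begin{equation}\label{e:lip}
\ell^2\le k^{-d}\nu^{-1}\sup_eJ_e(\nabla_eU)^2\le C\nu^{-1}k^{-d-\min\{2,d+\alpha\}}.
\end{equation}
For $\nu=m$ this is at most $Ck^{-3}$ if $d\ge2$, and at most $Ck^{-2}$ if $d=1$. In both cases \eqref{e:princ} applies.

(iv) By \eqref{e:sample},
$$
\|U(\cdot+z)-U-k^{-1}(z\cdot\nabla\bar u)_k\|_2\le C|z|^2/k^2 .
$$
Since $\bar u\ne0$, convergence of Riemann sums then gives $\|U(\cdot+z)-U\|_2\ge c|z|/k$ for $|z|\le ck$ and large $k$. We claim that $\Sigma_{\nu_k}\ge cr_k^2$ for large $k$.
\begin{itemize}
\item If $d\ge2$, keep one term with $|z|=1$ in \eqref{e:var}.
\item If $d=1$ and $\alpha<1/2$, use $\Upsilon_{\nu_k}(z)\ge c$ and sum over $|z|\le ck$.
\item If $d=1$ and $\alpha\ge1/2$, sum over $|z|\le k^{1/2}=\nu_k^{-1/\alpha}$. For these $z$,
$$
\Upsilon_{\nu_k}(z)\ge c\int_{1/|z|}^\pi(1-\cos pz)p^{-2\alpha}\,dp\ge c\,\Upsilon(z).
$$
\end{itemize}
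This proves the claim. For $\nu=\nu_k$, \eqref{e:lip} gives $\ell^2\le Ck^{-\alpha/2}r_k^2$. By Lemma \ref{l:conc}(b), the variance of $\|\bar G_{\nu_k}F\|_2$ is at most $C\ell^2$, so its mean is at least $cr_k$ for large $k$. The same inequality and the Borel--Cantelli lemma finish the proof.
\end{proof}

For $\alpha>1$ the leading error is of second order in $V$. We compute it with $G_m$ replaced by $G_M$, where $M$ will later be much larger than $m$. Put $\sigma_M:=\Ee[\bb_1(0)\,(G_M\bb_1)(0)]$.

\begin{proposition}\label{p:second}
Let $\alpha\in(1,2)$. Then $\sigma_M\uparrow\sigma<\infty$ as $M\downarrow0$, and $\sigma>0$ if and only if $\Var(w_e)>0$. Moreover, uniformly in $M\in(0,1]$, the function $Y:=\bar G_m(V-VG_MV)U$ satisfies
$$
\|Y-\sigma_Mk^{-2}\bar G_m(\Delta\bar u)_k\|_2\prec M^{-2}k^{-1}m^{-\beta/2}.
$$
\end{proposition}

\begin{proof}
{\bf Step 1: fluctuations.} Let $A=M+\bar H$ and $T=V-VG_MV$. Then $T=A-AG_MA$. Primes will refer to an environment that differs from $\w$ only at the edge $e$. By the resolvent identity,
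$$
T-T'=AG_M'(V-V')G_MA=(1-V'G'_M)(V-V')(1-G_MV).
$$
Hence
\begin{equation}\label{e:diff}
Y-Y'=(w_e-w_e')J_e\,\nabla_e(U-G_MF)\ \bar G_m(1-V'G'_M)\delta_e .
\end{equation}
For $h\in\ell^1$, \eqref{e:ups} gives
$$
|\bar G_mV'h|_2\le C\sum_{e'}J_{e'}|\nabla_{e'}h|\,|e'|^{\alpha/2}m^{-\beta/2}\le Cm^{-\beta/2}|h|_1 .
$$
As $|G'_M\delta_e|_1\le2/M$, it follows that $|\bar G_m(1-V'G_M')\delta_e|_2\le CM^{-1}m^{-\beta/2}|e|^{\alpha/2}$.

Since $\sum_z|z|J(z)<\infty$, \eqref{e:incr} shows that for every $\w$,
\begin{equation}\label{e:F2}
\|F\|_2\le Ck^{-1}.
\end{equation}
In particular $\|G_MF\|_2\le CM^{-1}k^{-1}$. Summing the squared norms in \eqref{e:diff}, we find
$$
\sum_e\sup_{w_e'}\|Y-Y'\|_2^2\le CM^{-2}m^{-\beta}\sum_zJ(z)^2|z|^\alpha\big(|z|^2k^{-2}+M^{-2}k^{-2}\big)\le CM^{-4}m^{-\beta}k^{-2}.
$$
The operators $V$ and $G_M$ are strongly continuous in $\w$. So Lemma \ref{l:conc}(c) applies, and $\|Y-\Ee Y\|_2\prec M^{-2}k^{-1}m^{-\beta/2}$.

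{\bf Step 2: the mean.} We have $\Ee Y=-\bar G_mKU$, where $K:=\Ee[VG_MV]$ is a convolution operator whose kernel has $\ell^1$-norm at most $C/M$. Let $\chi_p(x)=e^{ip\cdot x}$ and $h=G_MV\chi_p$, so that $h(y)=\chi_p(y)\,h(0)\circ\tau_y$. By stationarity, the symbol of $K$ is
$$
S_M(p)=\sum_y\Ee[V(0,y)h(y)]=\sum_y\chi_p(y)\Ee[V(-y,0)h(0)]=\Ee\big[(V\chi_{-p})(0)\,h(0)\big].
$$
Let $|p|\le1$. The field $\bb$ is bounded, and $\sum_zJ(z)|e^{ip\cdot z}-1-ip\cdot z|\le C|p|^\alpha$. Hence
$$
|V\chi_p+i\chi_p\,p\cdot\bb|_\infty\le C|p|^\alpha .
$$
The commutator of $H$ with multiplication by $\chi_p$ has norm at most $C|p|$ on $\ell^\infty$. The commutator of $G_M$ with it therefore has norm at most $CM^{-2}|p|$. Consequently
$$
h(0)=-i\,G_M(p\cdot\bb)(0)+O(M^{-2}|p|^\alpha).
$$
The law of the environment is invariant under permutations and reflections of the coordinates, so $\Ee[\bb_i(0)(G_M\bb_j)(0)]=\sigma_M\mathbf 1_{\{i=j\}}$. We conclude that
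$$
\big|S_M(p)-\sigma_M|p|^2\big|\le CM^{-2}|p|^{1+\alpha}.
$$
This also holds for $|p|>1$, as $|S_M|+\sigma_M\le C/M$. By \eqref{e:sample},
\begin{equation}\label{e:KU}
\|KU+\sigma_Mk^{-2}(\Delta\bar u)_k\|_2\le CM^{-2}k^{-1-\alpha}.
\end{equation}
Applying $\bar G_m$ gives $\|\Ee Y-\sigma_Mk^{-2}\bar G_m(\Delta\bar u)_k\|_2\le CM^{-2}k^{-1}$. With Step 1, this proves the estimate for $Y$.

{\bf Step 3: the constant $\sigma$.} The operator $\mathcal Hg:=\sum_zJ(z)w_{0,z}(g-g\circ\tau_z)$ is bounded, self-adjoint and non-negative on $L^2(\Pp)$, and $(G_M\bb_1)(0)=(M+\mathcal H)^{-1}\bb_1(0)$. Thus
$$
\sigma_M=\sup_{g\in L^2(\Pp)}\Ee\big[2\bb_1(0)g-g\,\mathcal Hg-Mg^2\big].
$$
This increases to \eqref{e:sigma} as $M\downarrow0$. It is positive exactly when $\bb_1(0)$ is not a.s.\ zero, that is, when $\Var(w_e)>0$.

Fix $M$ and some $\bar u\ne0$. By \eqref{e:KU},
$$
k^2\,\Ee\langle F,G_MF\rangle=k^2\langle U,KU\rangle\longrightarrow\sigma_M\int_{\R^d}|\nabla\bar u|^2dx\qquad\hbox{as }k\to\infty .
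$$
By Proposition \ref{p:energy} and \eqref{e:incr}, the left side is bounded uniformly in $k$ and $M$. Hence $\sigma<\infty$.
\end{proof}

\section{Proof of the main results}\label{s5}

Let $f\in\mathscr S^\lambda$ and $\bar u=\bar R_\lambda f$. By linearity we may assume that $\|\bar u\|_*\le1$. Put $u(x):=(R^{k,\w}_\lambda f)(x/k)$ for $x\in\Z^d$. Then $(m+H)u=k^{-\alpha}f_k$, and $f=(\lambda-\bar\sL)\bar u$ gives
\begin{equation}\label{e:error}
u-U=G_m(\mathsf d_k-F).
\end{equation}
The norm of $R^{k,\w}_\lambda f-\bar u$ in $L^2(k^{-1}\Z^d;\mu^k)$ is $\|u-U\|_2$.

Let $\varphi$ be either $\bar u$ or $\bar R_\lambda\Delta\bar u$. By \eqref{e:sample}, $\|(\varphi(\cdot+y)-\varphi)_k\|_2\le C/k$ for $y\in(0,1/k]^d$. Averaging the square over $y$ shows that the piecewise constant extension of $\varphi|_{k^{-1}\Z^d}$ lies within $C/k$ of $\varphi$ in $L^2(\R^d;dx)$. In particular,
\begin{equation}\label{e:ext}
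\Big|\,\|R^{k,\w}_\lambda f-\bar u\|_{L^2(\R^d;dx)}-\|u-U\|_2\Big|\le Ck^{-1}\le Cr_k .
\end{equation}
We will also use the resolvent identity
\begin{equation}\label{e:res}
G_\nu F=\bar G_\nu F-\bar G_\nu VG_\nu F .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}(i) and Theorem \ref{T2}]
We distinguish two cases.

\medskip
\noindent{\bf Case 1: $\alpha\in(0,1]$.} Here $\beta=0$. Write $t=t_0$ and $h=G_mF$. Propositions \ref{p:dual}, \ref{p:cacc} and \ref{p:linear}(i) give
\begin{equation}\label{e:buckle}
\|h-\bar G_mF\|_2=\|\bar G_mVh\|_2\le N_k^{1/t}\|h\|_2^{1-1/t},\qquad N_k:=CX_{k,t}^t\|WF\|_{s_0}=\cO(r_k).
\end{equation}
By Young's inequality, $\|h\|_2\le\|\bar G_mF\|_2+N_k/t+(1-1/t)\|h\|_2$. As $\|h\|_2$ is finite, Proposition \ref{p:linear}(iii) yields
$$
\|h\|_2\le t\|\bar G_mF\|_2+N_k=\cO(r_k).
$$
Also $\|G_m\mathsf d_k\|_2\le Ck^{\alpha-2}\le Ck^{-1}$ by \eqref{e:dk}. With \eqref{e:error} and \eqref{e:ext}, this proves Theorem \ref{T1}(i).

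For the lower bound, assume that $\Var(w_e)>0$ and $\bar u\ne0$. First let $d\ge2$. The operator $m+H$ is bounded uniformly in $k$ and $\w$, so
$$
\|u-U\|_2\ge c\|\mathsf d_k-F\|_2\ge c\big(\|\bar G_1F\|_2-Ck^{-2}\big).
$$
Proposition \ref{p:linear}(iv) gives the claim in $L^2(k^{-1}\Z^d;\mu^k)$. In $L^2(\R^d;dx)$, the best approximation of $\bar u$ by a function constant on cells is given by the cell averages. By Taylor's formula its squared error is at least $(\frac1{12}\int|\nabla\bar u|^2dx+o(1))k^{-2}$. This gives the claim in $L^2(\R^d;dx)$.

Now let $d=1$. For large $k$ we have $\nu_k\ge m$, and so $\|\bar G_mF\|_2\ge\|\bar G_{\nu_k}F\|_2$. Put $y:=\liminf_k\|h\|_2/r_k$. By \eqref{e:buckle} and Proposition \ref{p:linear}(iv), $c\le y+Cy^{1-1/t}$ a.s. Hence $y$ is bounded below by a positive constant. Since $k^{-1}=o(r_k)$, both $G_m\mathsf d_k$ and the error in \eqref{e:ext} are negligible. This proves Theorem \ref{T2}(i).

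\medskip
\noindent{\bf Case 2: $\alpha\in(1,2)$.} Now $m^{-\beta}\asymp k^{\alpha-1}$. For bounded $k$, the right side of \eqref{e:error} has norm at most $C$, so we may take $k$ large. Choose an integer $j\ge0$ such that
$$
M:=2^jm\in\big(\tfrac12k^{-(\alpha-1)/8},\,k^{-(\alpha-1)/8}\big].
$$

{\bf Step 1.} Let $h$ be one of the functions $G_\nu F$ with $\nu\ge m$, or a difference of two of them. We claim that, for $a_k\ge ck^{-2}$ and uniformly in $\nu'\ge m$,
\begin{equation}\label{e:transfer}
D_2(h)\prec a_k\qquad\hbox{implies}\qquad\|\bar G_{\nu'}Vh\|_2\prec(\nu')^{-\beta}a_k .
\end{equation}
Indeed, \eqref{e:F2} gives $\|G_\nu F\|_2\le Ck$. So $D_{t_0}(h)\prec k$ by Propositions \ref{p:cacc} and \ref{p:linear}(i). Then \eqref{e:interp} gives $D_t(h)\prec a_kk^{3\theta}$, where $\theta\to0$ as $t\downarrow2$. Given $\eps>0$, apply Proposition \ref{p:dual} with $t$ so close to $2$ that $3\theta<\eps/2$. This proves \eqref{e:transfer}.

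{\bf Step 2.} By Proposition \ref{p:energy} and \eqref{e:incr}, $D_2(G_\nu F)\prec k^{-1}$. Combining \eqref{e:res}, \eqref{e:transfer} and Proposition \ref{p:linear}(ii), we get
\begin{equation}\label{e:almost}
\|G_\nu F\|_2\prec k^{-1}\nu^{-\beta}\qquad\hbox{uniformly in }\nu\in[m,1].
\end{equation}
For $\nu=m$ this is the desired bound up to a factor $k^\eps$. The next two steps remove that factor.

{\bf Step 3.} We have $G_\nu F-G_{2\nu}F=\nu G_\nu G_{2\nu}F$. By the spectral theorem, $D_2(\nu G_\nu g)^2\le\nu\|g\|_2^2$ for all $g\in\ell^2$. Apply this and \eqref{e:almost} with $\nu=m,2m,\dots,M/2$. Since $\beta<1/2$,
$$
D_2(G_mF-G_MF)\prec k^{-1}\sum_{i=0}^{j-1}(2^im)^{1/2-\beta}\le Ck^{-1}M^{1/2-\beta}.
$$
Then \eqref{e:transfer} gives
\begin{equation}\label{e:rem}
\|\bar G_mV(G_mF-G_MF)\|_2\prec k^{\alpha-2}M^{1/2-\beta}.
\end{equation}

{\bf Step 4.} Let $Y$ be as in Proposition \ref{p:second}, and put $g:=k^{-\alpha}\bar G_m(\Delta\bar u)_k$. By \eqref{e:res},
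$$
G_mF=Y-\bar G_mV(G_mF-G_MF).
$$
Our choice of $M$ gives $M^{-2}k^{-1}m^{-\beta/2}\le Ck^{\alpha-2}k^{-(\alpha-1)/4}$. So Proposition \ref{p:second} and \eqref{e:rem} show that, for some $\eps_0>0$ depending only on $\alpha$,
\begin{equation}\label{e:GF}
\|k^{2-\alpha}G_mF-\sigma_Mg\|_2\prec k^{-\eps_0}.
\end{equation}

{\bf Step 5.} The function $g$ is obtained from $\bar u$ by the multiplier $-|\zeta|^2/(\lambda+k^\alpha\psi(\zeta/k))$. Lemma \ref{l:symbol} implies $|k^\alpha\psi(\zeta/k)-c_0|\zeta|^\alpha|\le Ck^{\alpha-2}|\zeta|^2$ for all $\zeta$. Hence, by \eqref{e:sample},
$$
\|g-(\bar R_\lambda\Delta\bar u)_k\|_2\le Ck^{\alpha-2},\qquad\|\nabla g\|_2\le Ck^{-1}.
$$
Next, $k^{-\alpha}G_m(\Delta\bar u)_k=g-G_mVg$, and $\|G_mVg\|_2\prec m^{-1/2}k^{-1}$ by Proposition \ref{p:energy}. Together with \eqref{e:dk} this gives
$$
\|k^{2-\alpha}G_m\mathsf d_k-\kappa g\|_2\prec k^{-(2-\alpha)/2}.
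$$
Combine these bounds with \eqref{e:error} and \eqref{e:GF}. After decreasing $\eps_0$ we arrive at
$$
\big\|k^{2-\alpha}(u-U)-(\kappa-\sigma_M)(\bar R_\lambda\Delta\bar u)_k\big\|_2\prec k^{-\eps_0}.
$$
The left side is thus $\cO(1)$ and tends to zero a.s. Since $0\le\sigma_M\le\sigma<\infty$, Theorem \ref{T1}(i) follows from \eqref{e:ext}.

Finally, $\sigma_M\to\sigma$ as $k\to\infty$, and passing to piecewise constant extensions costs at most $Ck^{2-\alpha}k^{-1}\to0$. This proves the convergence in Theorem \ref{T2}(ii). The assertions on $\sigma$ and $\kappa$ were proved in Proposition \ref{p:second} and Lemma \ref{l:symbol}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(ii)]
For $\|\varphi\|_*<\infty$ put
$$
\Xi_k(\varphi):=r_k^{-1}\|R^{k,\w}_\lambda(\lambda-\bar\sL)\varphi-\varphi\|_{L^2(\R^d;dx)}.
$$
For each $k$ and $\w$ this is a seminorm. It is continuous for $\|\cdot\|_*$ by \eqref{e:error} and \eqref{e:ext}. Let $h_j$, $j\in\Z_+^d$, be the Hermite functions, and define
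$$
\Xi_k^*:=\sum_j(1+|j|)^{-d-1}\,\Xi_k(h_j)/\|h_j\|_* .
$$
By the moment bound in part (i), this series converges a.s.\ even when $\Xi_k(h_j)$ is replaced by $\sup_k\Xi_k(h_j)$. The reverse Fatou lemma and the first bound in part (i) then give $\limsup_k\Xi^*_k\le C$ a.s. So there is an a.s.\ finite $k_0(\w)$ such that $\Xi_k^*\le C+1$ for $k\ge k_0(\w)$.

Let $f\in\mathscr S_0^\lambda$. The Hermite expansion $\bar R_\lambda f=\sum_ja_jh_j$ converges in the Schwartz space, the coefficients $a_j$ decay faster than any power of $|j|$, and $\|h_j\|_*$ grows at most polynomially \cite[Appendix to Section V.3]{RS}. Therefore, for $k\ge k_0(\w)$,
$$
\Xi_k(\bar R_\lambda f)\le\sum_j|a_j|\,\Xi_k(h_j)\le(C+1)\sup_j\,(1+|j|)^{d+1}|a_j|\,\|h_j\|_*=:C(f)<\infty .\qedhere
$$
\end{proof}

\end{document}
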